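\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,cite,enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\mathsf{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}


\begin{document}

\title{A short proof of the distance bound in the spatial preferential attachment model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirsch and M\"onch proved a doubly-logarithmic upper bound on typical distances in the robust phase of the spatial preferential attachment model of Jacob and M\"orters. We give a short and self-contained proof. It builds a single chain of hubs among the early vertices and then reaches the bulk of the giant component by counting disjoint balls. Neither the infinite limit graph nor any earlier result on the model is used. The argument also reduces the error term from $o(\log\log n)$ to one that is bounded in probability.
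\end{abstract}

\maketitle

\section{Introduction}
\label{introSec}

Since the work of Barab\'asi and Albert \cite{BA}, \emph{preferential attachment (PA)} has been a standard explanation for power-law degrees in growing networks. When these degrees have infinite variance, the classical PA graphs are ultra-small: two typical vertices among $n$ are of order $\log\log n$ steps apart \cite{DHH,DMM}. The \emph{spatial preferential attachment model (S-PAM)} of Jacob and M\"orters \cite{JM15} adds clustering to this picture, by letting a new vertex favour targets that are nearby as well as popular.

The model has an attachment strength $\g$ and a spatial decay exponent $\delta$. For $\g>\delta/(1+\delta)$, Jacob and M\"orters \cite{JM17} found a robust giant component and predicted the order of its typical distances, including the constant. The upper bound in this prediction is a theorem of Hirsch and M\"onch \cite[Theorem 2.1]{HM}. Gracar, Grauer and M\"orters \cite{GGM} later obtained matching upper and lower bounds for a class of geometric graphs whose edges are independent given the vertices, a property that the S-PAM lacks. Recently, Gracar and M\"onch \cite{GM} showed that the S-PAM is not robust for $\g<\delta/(1+\delta)$.

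This note gives a simpler proof of the distance theorem of \cite{HM}. The large deviation principle in the same paper is a separate result, which we do not treat. The original proof splits the vertices into two colours, explores layers of good vertices in one colour, and joins them to the giant component of the other. From \cite{JM15,JM17} it imports degree estimates, the local limit, the uniqueness of its infinite cluster, the law of large numbers for the giant component and the continuity of the percolation probability. We replace all of this by two direct steps.

Firstly, we stop the network at a small time $\e$, take nested cubes around a fixed location, and link the oldest vertices of consecutive cubes. The cubes are deterministic, so a union bound suffices and no exploration is needed. The ingredients here are known. Joining ever older hubs through younger connectors is the mechanism of \cite{JM17,HM}, choosing the strongest vertex in each of a sequence of nested boxes is familiar from scale-free percolation \cite{DeHH}, and our martingale for the in-degree is of the kind used by Dereich and M\"orters \cite{DM}.

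Secondly, we show that most vertices of large components are within a bounded number of steps of the resulting core. This is the main simplification. Deleting the core leaves a graph that carries no information on the later attempts to attach to the core, and a count of disjoint balls in this graph finishes the proof. The step can be viewed as a finite, quantitative relative of the conditioning and mass-transport argument of H\"aggstr\"om and Peres \cite{HP} for Bernoulli percolation.

Section \ref{modelSec} introduces the model and states the theorem, and Section \ref{distSec} proves it. Section \ref{extSec} records two by-products. The appendix proves the one estimate on degrees that we need. Beyond basic properties of Poisson processes \cite{LP}, we use only Doob's maximal inequality.

\section{Model definition and main result}
\label{modelSec}

\subsection{Definition}
\label{defSec}

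Let $\T_n$ be the $d$-dimensional torus of volume $n$, with Euclidean torus distance $|\cdot-\cdot|$, and let $X$ be a Poisson process of unit intensity on $\T_n\times[0,1]$. A point $(x,s)\in X$ is a vertex with \emph{position} $x$ and \emph{birth time} $s$, and we usually refer to it as $x$. Fix $\g\in(0,1)$, $\g'>0$ and $\delta>1$. The attachment rule and the profile are
\[
f(k)=\g k+\g',\qquad \varphi(r)=\min\{\kappa r^{-\delta},1\},
\]
where $\kappa$ is determined by the normalisation
\begin{equation}\label{normEq}
\int_{\R^d}\varphi(|y|^d)\dd y=1.
\end{equation}
Given $X$, each pair of vertices $(x,s),(y,t)$ with $s<t$ carries an independent \emph{mark} $V_{x,y}$, uniform on $[0,1]$. The pair is joined by an edge if and only if
\begin{equation}\label{ruleEq}
V_{x,y}\le\varphi\Big(\frac{t|x-y|^d}{f(Z_x(t-))}\Big).
\end{equation}
Here the \emph{in-degree} $Z_x(t)$ counts the neighbours of $x$ born in $(s,t]$. We write $G_n(t)$ for the graph on the vertices born by time $t$, and $\F_t$ for the $\sigma$-algebra generated by these vertices and the marks between them. Finally, $G_n=G_n(1)$.

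\begin{remark}\label{normRem}
Condition \eqref{normEq} is the convention of \cite{JM17,GM}. It makes $\g$ the growth exponent of the degrees, which is also the role of $\g$ in \cite{HM}. The arXiv version of \cite{HM} writes it in its one-dimensional form $\int_0^\infty\varphi(r)\dd r=1/2$. Other values of $\kappa$ are discussed in Remark \ref{kappaRem}.
\end{remark}

\subsection{Typical distances}

Let $x_*$ be the oldest vertex of $G_n$, let $C_n$ be its connected component, and let $\dist_n$ be the graph distance in $G_n$. We work in the robust phase $\g>\delta/(1+\delta)$. Equivalently,
\[
\la=\frac{\g}{\delta(1-\g)}>1.
\]

\begin{theorem}[Distances for $\g>\delta/(1+\delta)$]\label{distanceThm}
Given $G_n$, pick $Y$ and $Y'$ uniformly from $C_n$. For every sequence $\omega_n\to\infty$,
\[
\lim_{n\to\infty}\P\Big(\dist_n(Y,Y')\le\frac{4\log\log n}{\log\la}+\omega_n\Big)=1.
\]
\end{theorem}

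Any choice $\omega_n=o(\log\log n)$ gives \cite[Theorem 2.1]{HM}, which is the bound $(4+o(1))\log\log n/\log\la$. For non-spatial PA graphs, errors that are bounded in probability were obtained in \cite{JK}.

The constant has the following informal explanation, cf.\ \cite{JM17,HM}. The oldest vertex in a cube of volume $v$ attracts the young vertices in a region of volume about $v^\g$. Each of them also attaches to the oldest vertex of a surrounding cube of volume $v'$ with probability about $(v')^{-\delta(1-\g)}$. So two edges take us from volume $v$ to volume $v'\approx v^\la$. Each of $Y$ and $Y'$ needs $\log\log n/\log\la$ such moves to arrive at $x_*$.

\section{Proof of Theorem \ref{distanceThm}}
\label{distSec}

In Section \ref{mainSec} we state two propositions and deduce the theorem from them. They are proved, independently of each other, in Sections \ref{coreSec} and \ref{packSec}.

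\subsection{The main argument}
\label{mainSec}

Fix $\e\in(0,1)$ and put
\[
m_n=2\Big\lceil\frac{\log\log n}{\log\la}\Big\rceil.
\]
The \emph{core} $H$ consists of the vertices of $G_n(\e)$ that are joined to $x_*$ by a path of at most $m_n$ edges in $G_n(\e)$. It is $\F_\e$-measurable and contained in $C_n$. The first proposition says that most locations are close to the core in the Euclidean sense.

\begin{proposition}[Density of the core]\label{coreProp}
There is $R=R(\e)<\infty$ such that, for all sufficiently large $n$ and all $x\in\T_n$,
\[
\P\big(|x-h|\le R\text{ for some }h\in H\big)\ge1-\e.
\]
\end{proposition}

The second turns Euclidean proximity into proximity in the graph. Let $N$ be the set of vertices that are born after time $\e$ and lie within Euclidean distance $R$ of $H$, and put $p=\varphi(R^d/f(0))>0$. For an integer $L\ge1$, call $y\in N$ \emph{$L$-remote} if its component in $G_n$ has at least $L$ vertices and $\dist_n(y,H)>2L+1$. This distance is allowed to be infinite.

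\begin{proposition}[Connection to the core]\label{packProp}
\leavevmode
\begin{enumerate}[(i)]
\item Given $X$ and $\F_\e$, the size $\#C_n$ stochastically dominates a binomial random variable with parameters $\#N$ and $p$.
\item The expected number of $L$-remote vertices is at most $n/(pL)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{distanceThm}]
Let
\[
B_n=\{y\in C_n:\,\dist_n(y,x_*)>m_n+\omega_n/3\}.
\]
By the triangle inequality, it is enough to show that $\P(Y\in B_n)\to0$.

The vertices born after time $\e$ form a Poisson process independent of $H$, and the expected number of earlier vertices is $\e n$. So Proposition \ref{coreProp} gives, for large $n$,
\begin{equation}\label{nearEq}
\E[\#(X\setminus N)]\le2\e n.
\end{equation}
Fix $L$. Once $\omega_n/3\ge2L+1$, every vertex of $B_n\cap N$ is $L$-remote. Proposition \ref{packProp}(ii) then yields $\E[\#B_n]\le2\e n+n/(pL)$. The set $B_n$ depends on neither $L$ nor $\e$. Letting $n\to\infty$, then $L\to\infty$, and then $\e\to0$, we obtain
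\begin{equation}\label{badEq}
\E[\#B_n]=o(n).
\end{equation}

Now fix $\e$ again. By \eqref{nearEq} and Markov's inequality, $\#(X\setminus N)\le n/2$ with probability at least $1-4\e$. Since $\#X/n\to1$ in probability, $\P(\#N<n/3)\le4\e+o(1)$. By Proposition \ref{packProp}(i), also $\P(\#C_n<pn/4)\le4\e+o(1)$. Together with \eqref{badEq}, this shows
\[
\P(Y\in B_n)\le\P(\#C_n<pn/4)+\frac{4\,\E[\#B_n]}{pn}\le4\e+o(1).
\]
As $\e$ was arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Proposition \ref{coreProp}}
\label{coreSec}

We need the following bound on in-degrees, which is proved in the appendix.

\begin{lemma}[Oldest vertex in a cube]\label{degLem}
There are constants $c_0\in(0,1]$ and $C_0<\infty$, depending only on $d$, $f$ and $\varphi$, with the following property. Let $Q\subset\T_n$ be a cube of volume $v\le n$, and let $t\in(0,1]$ and $a\ge1$ satisfy $e^a\le tv$. Then, with probability at least $1-C_0a^{-2}$, some vertex in $Q$ is born by time $t$ and the oldest vertex $h$ in $Q$ satisfies
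\[
f(Z_h(t))\ge c_0(tv)^\g e^{-2a}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{coreProp}]
Put $t=\e/2$. The hubs will gain their in-degrees by time $t$, and will be linked by vertices born in $(t,2t]$. Below, $c>0$ may change from one occurrence to the next, but depends only on $\e$ and the model parameters. Define
\[
b=\frac{3+2\delta}{\g-\delta(1-\g)}>0,\qquad v_k=\min\{n,\exp(\la^k+bk)\},\qquad K=\min\{k\ge0:\,v_k=n\}.
\]
Then $2K\le m_n$, and $v_k\ge\exp(\la^{k-1})$ for $1\le k\le K$. Hence, if $k_0$ is a sufficiently large constant, then $e^k\le tv_k$ for $k_0\le k\le K$. We take $n$ so large that $K>k_0$.

\emph{The hubs.} For $k_0\le k\le K$, let $h_k$ be the oldest vertex in the cube of volume $v_k$ centred at $x$. In particular, $h_K=x_*$. Let $E_k\in\F_t$ be the event that $h_k$ exists, is born by time $t$, and satisfies
\[
f(Z_{h_k}(t))\ge w_k:=c_0(tv_k)^\g e^{-2k}.
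\]
Lemma \ref{degLem} with $a=k$ gives $\P(E_k)\ge1-C_0k^{-2}$. Note that $w_k\le v_k$.

\emph{The connectors.} Let $k_0\le k<K$ and condition on $\F_t$. Suppose that $E_k\cap E_{k+1}$ occurs and that $h_k\ne h_{k+1}$. Consider a vertex $y$ born during $(t,2t]$ in the cube of volume $w_k$ centred at $h_k$. With $D=(2\sqrt d)^d$, we have $|y-h_k|^d\le Dw_k$ and $|y-h_{k+1}|^d\le Dv_{k+1}$. By \eqref{ruleEq}, the vertex $y$ is adjacent to both hubs whenever
\[
V_{h_k,y}\le\varphi(D)\qquad\text{and}\qquad V_{h_{k+1},y}\le\varphi(Dv_{k+1}/w_{k+1}).
\]
The number of such $y$ is Poisson distributed with mean
\[
t\,w_k\,\varphi(D)\,\varphi\Big(\frac{Dv_{k+1}}{w_{k+1}}\Big)
\ge c\,w_k\Big(\frac{w_{k+1}}{v_{k+1}}\Big)^{\delta}
\ge c\,v_k^{\g}\,v_{k+1}^{-\delta(1-\g)}e^{-(2+2\delta)k}
\ge c\,e^k.
\]
The last step holds because $k<K$, so that by the choice of $\la$ and $b$,
\[
\log\big(v_k^{\g}v_{k+1}^{-\delta(1-\g)}\big)
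\ge\g(\la^k+bk)-\delta(1-\g)(\la^{k+1}+bk+b)
=(3+2\delta)k-\delta(1-\g)b.
\]

\emph{The chain.} By a union bound, outside an event of probability at most
\[
\sum_{k\ge k_0}\big(C_0k^{-2}+\exp(-ce^k)\big),
\]
all the events $E_k$ occur and any two consecutive hubs coincide or have a common neighbour in $G_n(\e)$. In that case, $h_{k_0}$ is joined to $x_*$ by at most $2K\le m_n$ edges of $G_n(\e)$, so $h_{k_0}\in H$. It remains to choose $k_0=k_0(\e)$ so large that the sum is at most $\e$, and to set $R=\sqrt d\,\exp((\la^{k_0}+bk_0)/d)$.
\end{proof}

\subsection{Proof of Proposition \ref{packProp}}
\label{packSec}

The only in-degree that appears in \eqref{ruleEq} is that of the older endpoint. By induction over the arrivals, it follows that
\begin{equation}\label{starEq}
\text{the edges with older endpoint $x$ are determined by $X$ and the marks $(V_{x,y})_y$.}
\end{equation}

\begin{proof}[Proof of Proposition \ref{packProp}]
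For $y\in N$, let $h(y)$ be the vertex of $H$ nearest to $y$ in $\T_n$. Call $y\in N$ \emph{anchored} if $V_{h(y),y}\le p$. By \eqref{ruleEq} and the choice of $p$, an anchored vertex $y$ is adjacent to $h(y)$, whatever the in-degree of $h(y)$ may be.

Reveal $X$ and $\F_\e$, which determine $H$, $N$ and the map $h$. Then reveal all remaining marks except $V_{h(y),y}$, $y\in N$, and denote the resulting $\sigma$-algebra by $\mathcal A$. The vertices of $N$ are born after time $\e$, so the excepted marks have not been inspected. Thus, given $\mathcal A$, the vertices of $N$ are anchored independently with probability $p$. Anchored vertices lie in $C_n$, and (i) follows.

Let $G'$ be the subgraph of $G_n$ induced on $X\setminus H$, and let $B'(y,r)$ be the ball of radius $r$ around $y$ in $G'$. By \eqref{starEq}, the graph $G'$ is $\mathcal A$-measurable. Call $y\in N$ \emph{lonely} if
\[
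\#B'(y,L)\ge L\qquad\text{and}\qquad B'(y,2L)\setminus\{y\}\text{ contains no anchored vertex}.
\]
Every $L$-remote vertex $y$ is lonely. Indeed, its ball of radius $L$ in $G_n$ has at least $L$ vertices and avoids $H$, so this ball equals $B'(y,L)$. Moreover, an anchored vertex in $B'(y,2L)$ would give $\dist_n(y,H)\le2L+1$.

Two distinct vertices that are both lonely and anchored are more than $2L$ apart in $G'$. The balls $B'(y,L)$ around such vertices are therefore disjoint, and so there are at most $\#X/L$ of them. On the other hand, given $\mathcal A$, the loneliness of $y$ depends only on which \emph{other} vertices are anchored. Hence
\[
p\,\E[\#\{y\in N:\,y\text{ is lonely}\}]
=\E[\#\{y\in N:\,y\text{ is lonely and anchored}\}]
\le\frac{\E[\#X]}L=\frac nL,
\]
which proves (ii).
\end{proof}

\section{Extensions and open problems}
\label{extSec}

\subsection{The giant component}

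The proof did not assume that a giant component exists. It showed that $n/\#C_n$ is bounded in probability. It also recovers the uniqueness of the giant, first proved in \cite{JM17}. Indeed, a vertex of $N\setminus C_n$ whose component has at least $L$ vertices is $L$-remote. For large $n$, the largest component other than $C_n$ therefore has expected size at most $L+2\e n+n/(pL)$. Since $\e$ and $L$ are arbitrary, this expected size is $o(n)$. In particular, Theorem \ref{distanceThm} also holds with the largest component in place of $C_n$.

\subsection{Distances}

Proposition \ref{packProp} and the argument of Section \ref{mainSec} use only that $f$ is positive and nondecreasing and that $\varphi$ is positive and nonincreasing. Moreover, if $f$ and $\varphi$ are increased while the marks stay fixed, then induction over the arrivals shows that no edge is lost. So the conclusion of Proposition \ref{coreProp} passes from a model to any larger one. We combine this with a scaling relation noted in \cite{JM17}. If $\int_{\R^d}\varphi(|y|^d)\dd y=\mu$, then the pair $(\mu f,\varphi(\mu\,\cdot))$ satisfies \eqref{normEq} and produces the same graph as $(f,\varphi)$.

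\begin{remark}\label{kappaRem}
By monotonicity, Theorem \ref{distanceThm} holds unchanged for every $\kappa$ with $\mu\ge1$. Taken literally, the condition $\int_0^\infty\varphi(r)\dd r=1/2$ makes $\mu$ half the volume of the Euclidean unit ball, so that $\mu\ge1$ for $d\le10$. For $d\ge11$, it describes the normalised model with the smaller slope $\mu\g$, and the theorem has to be read with $\mu\g$ in place of $\g$.
\end{remark}

We also recover the extension stated in \cite[Corollary 5.1]{HM}.

\begin{corollary}[General attachment rules and profiles]
Let $f$ be positive and nondecreasing with $f(k)/k\to\g\in(0,1)$. Let $\varphi:[0,\infty)\to(0,1]$ be nonincreasing, regularly varying with index $-\delta<-1$, and normalised by \eqref{normEq}. If $\g>\delta/(1+\delta)$, then with high probability
\[
\dist_n(Y,Y')\le(4+o(1))\frac{\log\log n}{\log\la}.
\]
\end{corollary}

\begin{proof}
Besides positivity, monotonicity and \eqref{normEq}, the proofs of Lemma \ref{degLem} and Proposition \ref{coreProp} use only that $f(k)=\g k+O(1)$ and that $\varphi(r)\asymp r^{-\delta}$ for $r\ge1$. For $0<\g_1<\g$, $\delta_1>\delta$ and $A>0$, set
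\[
f_1(k)=\min\{f(k),\g_1k+f(0)\},\qquad\varphi_1(r)=\min\{\varphi(r),Ar^{-\delta_1}\}.
\]
For large arguments, both minima equal their second entries. Also, $\mu=\int_{\R^d}\varphi_1(|y|^d)\dd y$ increases to $1$ as $A\to\infty$. Thus $\la_1=\mu\g_1/(\delta_1(1-\mu\g_1))$ can be made arbitrarily close to $\la$, and in particular larger than $1$. By scaling, Proposition \ref{coreProp} holds for $(f_1,\varphi_1)$ with $\la_1$ in place of $\la$, and hence also for $(f,\varphi)$. Section \ref{mainSec} now gives the bound of Theorem \ref{distanceThm} with $\la_1$. Let $\la_1\to\la$.
\end{proof}

Our method gives no lower bound on distances. A matching one is conjectured in \cite[Conjecture 5.2]{HM}, and is known for the age-dependent variant of the model \cite{GGM}. Theorem \ref{distanceThm} raises the finer question of whether $\dist_n(Y,Y')-4\log\log n/\log\la$ is tight.

\appendix
\section{Appendix}
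\label{appSec}

Following \cite{DM}, we measure in-degrees on the scale $F(k)=\sum_{j=0}^{k-1}1/f(j)$. Comparison with an integral gives
\begin{equation}\label{FEq}
\g F(k)=\log f(k)+O(1),\qquad\text{uniformly in }k\ge0.
\end{equation}
Put $\Phi(w)=\int_{\T_n}\varphi(|y|^d/w)\dd y$ for $w>0$. By \eqref{normEq}, the same integral over $\R^d$ equals $w$. Therefore
\begin{equation}\label{PhiEq}
0\le w-\Phi(w)\le\int_{|y|\ge n^{1/d}/2}\varphi(|y|^d/w)\dd y\le Cw\,(w/n)^{\delta-1}.
\end{equation}
Here and below, $C$ and $C'$ denote constants depending only on $d$, $f$ and $\varphi$.

\begin{proof}[Proof of Lemma \ref{degLem}]
Put $s=e^a/v$, so that $1/n\le s\le t$. With probability $1-\exp(-e^a)\ge1-a^{-2}$, some vertex in $Q$ is born by time $s$. We condition on $\F_s$ and assume that this is the case, so that $h$ is known.

Let $(Z(u))_{s\le u\le t}$ be the in-degree process that \eqref{ruleEq} produces for $h$ if its in-degree is reset to $0$ at time $s$. By induction over the arrivals, $Z\le Z_h$. The process $Z$ jumps by one at rate $\Phi(f(Z(u-))/u)\le n$, and a jump from $j$ increases $F(Z)$ by $1/f(j)$. Consequently,
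\[
M(u)=F(Z(u))-\int_s^u\frac{\Phi\big(f(Z(r))/r\big)}{f(Z(r))}\dd r
\]
is a martingale with $M(s)=0$. Its quadratic variation is at most $\sum_{j\ge0}f(j)^{-2}<\infty$. By Doob's inequality, $\sup_{s\le u\le t}|M(u)|\le a$ with probability at least $1-Ca^{-2}$.

On this event, the inequality $\Phi(w)\le w$ gives
\[
F(Z(u))\le\log(u/s)+a=\log(uv)\le\log(un),\qquad s\le u\le t.
\]
So $f(Z(u))\le C(un)^\g$ by \eqref{FEq}. Inserting this into the lower bound for $\Phi$ in \eqref{PhiEq}, we find
\begin{align*}
F(Z(t))&\ge\log(t/s)-a-C\int_s^t\Big(\frac{f(Z(r))}{rn}\Big)^{\delta-1}\frac{\dd r}{r}\\
&\ge\log(tv)-2a-C'\int_{1/n}^\infty(rn)^{-(1-\g)(\delta-1)}\frac{\dd r}{r}.
\end{align*}
The last integral equals $1/((1-\g)(\delta-1))$. Another application of \eqref{FEq} yields
\[
f(Z_h(t))\ge f(Z(t))\ge c_0(tv)^\g e^{-2\g a}\ge c_0(tv)^\g e^{-2a}
\]
for a suitable $c_0\in(0,1]$.
\end{proof}

\end{document}
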